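\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Amenable Banach algebras without zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A commutative Banach algebra is amenable when a certain commutation relation has bounded
approximate solutions in its tensor square. We prove that this is compatible with the uniqueness
property of holomorphic functions: there is an amenable Banach algebra of continuous functions on
$[0,1]$ in which the polynomials are dense and no nonzero function vanishes on an interval. Thus an
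infinite-dimensional commutative amenable Banach algebra can be an integral domain, and a semisimple
one need not be regular. The construction is controlled by a family of submultiplicative seminorms
on Taylor series. As an application, we show that a compact metrizable space is the character space
of an amenable integral domain if and only if it is connected.
\end{abstract}

Amenability of a commutative Banach algebra\footnote{All algebras are complex. They are unital,
except for the radical algebras mentioned in this introduction.} $A$ can be expressed by a
commutation relation. Let $\pi\colon A\ptn A\to A$ be the multiplication map. By Johnson's criterion
\cite{Jo72}, $A$ is amenable if and only if it has an \emph{approximate diagonal}, that is, a
bounded net $(\Delta_\iota)$ in $A\ptn A$ such that
$$
\pi(\Delta_\iota)=1\qquad\text{and}\qquad y\Delta_\iota-\Delta_\iota y\to0\quad(y\in A).
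$$
In other words, the elements $x=1\otimes1-\Delta_\iota$ of $\ker\pi$ are bounded approximate
solutions of
\begin{equation}\label{relat}
[x,y]=1\otimes y-y\otimes 1\qquad(y\in A).
\end{equation}

This relation leaves little room for holomorphic functions. If it has an exact solution in
$\ker\pi$, then the Gelfand transform of $1\otimes 1-x$ is the characteristic function of the
diagonal, and so the character space is finite. Approximate solutions are enough to exclude nonzero
continuous point derivations and, with them, analytic discs. One may ask whether they also destroy
the basic algebraic feature of holomorphic functions: \emph{is there a commutative amenable Banach
algebra, other than $\mathbb{C}$, that is an integral domain?} To our knowledge, this question has
been open. We answer it affirmatively in Theorem~\ref{main}.

The usual sources of amenable algebras give no examples. An amenable uniform algebra has the form
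$C(K)$ by a theorem of Sheinberg \cite{Sh77}, and a commutative amenable closed algebra of Hilbert
space operators is similar to a $C^*$-algebra by a theorem of Marcoux and Popov \cite{MP16}. The
quasianalytic algebras of Dales and Davie \cite{DD73} are integral domains, but they have continuous
point derivations. The closest results that we know concern radical algebras. Loy, Read, Runde and
Willis \cite{LRRW} constructed a commutative radical integral domain that is \emph{weakly}
amenable. Read \cite{Re00} constructed a commutative radical amenable algebra, but it contains
nonzero nilpotent elements.

The difficulty is visible in the standard way of solving \eqref{relat}, which is to average
$g\otimes g^{-1}$ over F{\o}lner sets of a bounded group of invertible elements. Suppose that
$\sup_{m\in\mathbb{Z}}\|g^m\|<\infty$ and that the spectrum of $g$ has more than one point. Then
absolutely convergent Fourier series can be applied to~$g$, and two of them with disjoint supports
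produce zero divisors. So we have to use elements whose powers stay bounded for a long time, but not
forever.

A similar question arises in the work of Aristov \cite{Ar21} on the relation $[x,y]=h(y)$. He determines
how much of an algebra of holomorphic functions survives this relation by means of the
submultiplicative seminorms
\begin{equation}\label{arist}
\|f\|_{\lambda,r,s}=\sum_{n=0}^\infty|f^{(n)}(\lambda)|\,\frac{r^n}{n!^{s+1}}\,.
\end{equation}
The weights are adjusted so that the seminorms are stable, in the sense of Pirkovskii \cite{Pi08},
under the derivation induced by the commutator; this keeps them continuous after $x$ is adjoined.
We use seminorms of this form for \eqref{relat}, with $s=0$, and adjust the radius $r$ each time that a new
approximate solution is adjoined. Stability cannot be taken literally here, because none of these
seminorms is continuous on an amenable algebra. We replace it by stability up to a term that is
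small in a weak topology (Proposition~\ref{stab}). The theorems of \cite{Ar21} are not used in the
proofs.

Three ideas are borrowed. Adjoining approximate diagonals step by step is the method of
\cite{Re00}. Deducing uniqueness from very fast approximation along a subsequence goes back to
Bernstein \cite{Be26}. Restricting a Riesz product to the set on which the law of large numbers
holds is a device from harmonic analysis; see Lev and Olevskii \cite{LO11}.

The construction is not tied to the interval. As an application, we describe all compact metrizable
spaces that occur as character spaces of amenable integral domains (Theorem~\ref{cont}). All our
examples are semisimple, and the following question is not answered here.

\begin{question}
Is there a nonzero commutative radical amenable Banach algebra that is an integral domain?
\end{question}

\subsection*{Stable systems and formulation of the main theorem}

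By a \emph{continuum} we mean a compact connected metrizable space with more than one point. Let
$d\in\mathbb{N}\cup\{\infty\}$, and let $K\subset[-1,1]^d$ be a continuum with coordinate functions
$x_1,x_2,\dots$. For $k\in\mathbb{N}$, put $k'=\min\{k,d\}$ and $\pr_k=(x_1,\dots,x_{k'})$. We call
$K$ \emph{thick} if $\pr_k(U)$ has an interior point in $\mathbb{R}^{k'}$ for every $k$ and every
nonempty relatively open $U\subset K$. The basic example is $K=[0,1]$ with $d=1$.

Fix a thick continuum $K$, and denote the uniform norm on $C(K)$ by $|\cdot|_K$. Let $\cO_k$ be the
algebra of entire functions on $\mathbb{C}^{k'}$. By thickness, the map $a\mapsto a\circ\pr_k$ is
injective, so we may regard $\cO_1\subset\cO_2\subset\cdots$ and their union $\cO$ as subalgebras of
$C(K)$. For $a\in\cO_k$ and $r>0$, put (cf.~\eqref{arist})
$$
\|a\|_r=\sup_{\lambda\in\pr_k(K)}\ \sum_{\gamma\in\mathbb{Z}_+^{k'}}
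|\partial^\gamma a(\lambda)|\,\frac{r^{|\gamma|}}{\gamma!}\,.
$$
This number does not depend on $k$ and increases with $r$. The Leibniz formula shows that
$\|\cdot\|_r$ is submultiplicative. The Cauchy inequalities show that $\|a\|_r$ is finite and that
the Taylor polynomials of $a$ at the origin converge to $a$ with respect to $\|\cdot\|_r$. Finally,
$|a|_K\le\|a\|_r\le|a|_K+r\|a\|_1$ for $r\le1$, whence
\begin{equation}\label{rto0}
\|a\|_r\to|a|_K\qquad(r\to0).
\end{equation}

We also need seminorms that do not see rapid oscillations. Fix a base $U_1,U_2,\dots$ of the
topology of $K$ consisting of nonempty open sets. For each $p$, choose a Borel probability measure
$\nu_p$ concentrated on $U_p$ whose image under $x_1$ is absolutely continuous with respect to
Lebesgue measure. Such a measure exists. Indeed, $U_p$ contains a compact set $Q$ with nonempty
interior, the set $x_1(Q)$ contains a nondegenerate closed interval $J$ by thickness, and every
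probability measure on $J$ is the image of a probability measure on $Q\cap x_1^{-1}(J)$. For an open
set $U\subset K$ and $f\in C(K)$, put
$$
|f|^*_U=\sum_{p:\ U_p\subset U}2^{-p}\Bigl|\int f\,d\nu_p\Bigr|,\qquad |f|^*=|f|^*_K .
$$
Then $|f|^*_U\le|f|^*\le|f|_K$. Moreover, $|f|^*_U=0$ if and only if $f$ vanishes on $U$: if
$f(\lambda)\ne0$ for some $\lambda\in U$, then $\int f\,d\nu_p\neq0$ for every sufficiently small
$U_p$ containing $\lambda$.

A subset of $\cO$ is called a \emph{balanced semigroup} if it is closed under multiplication and
contains all constants of modulus at most $1$. A \emph{stable system} consists of balanced
semigroups $W_1\subset W_2\subset\cdots$ and two sequences $(r_k)$ and $(\beta_k)$ in $(0,1]$
decreasing to zero such that the following conditions hold for every~$k$.
\begin{itemize}
\item[(S1)] $\{a\in\cO_k:\|a\|_{r_k}\le\beta_k\}\subset W_k\subset\{a\in\cO_k:\|a\|_{r_k}\le1\}$.
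\item[(S2)] If $w\in W_{k+1}\setminus W_k$, then $|w|^*\le\beta_{k+1}$.
\item[(S3)] If $a\in\cO_k$, $\|a\|_{r_k}\le1$, and $|a|^*_{U_p}\le2\beta_{k+1}$ for some $p\le k$,
then $|a|_K\le1/k$.
\end{itemize}
Put $W_\infty=\bigcup_kW_k$. The \emph{algebra of the system} is the set $A$ of all functions
\begin{equation}\label{Adef}
f=\sum_{m=1}^\infty c_mw_m,\qquad\text{where } w_m\in W_\infty\text{ and }\sum_m|c_m|<\infty .
\end{equation}
The norm $\|f\|$ is the infimum of $\sum_m|c_m|$ over all such representations. Since $|w|_K\le1$
for $w\in W_\infty$, the series converges uniformly, and $A$ is the quotient of the semigroup algebra
$\ell^1(W_\infty)$ by the kernel of a contractive homomorphism into $C(K)$. So $A$ is a Banach
algebra, and $|f|_K\le\|f\|$ for $f\in A$.

\begin{theorem}\label{main}
Let $K$ be a thick continuum, for example, $K=[0,1]$.

\emph{(A)}~Let $A$ be the algebra of a stable system on $K$. Then the polynomials in the
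coordinates are dense in $A$, the character space of $A$ is $K$, and no nonzero function in $A$
vanishes on a nonempty open subset of $K$. In particular, $A$ is an infinite-dimensional semisimple
integral domain.

\emph{(B)}~There is a stable system on $K$ whose algebra is amenable. Moreover, this algebra has a
sequential approximate diagonal whose norms tend to~$1$.
\end{theorem}

\begin{remark}
By part~(A), the amenable algebra in part~(B) is not regular: a function that vanishes on a closed
set with nonempty interior vanishes everywhere. By the observation in the introduction, its bounded
groups of invertible elements consist of constants. For $K=[0,1]$, the algebra is generated by one
element, and the holomorphic functional calculus shows that it contains all real-analytic
functions.
\end{remark}

Part~(A) rests on the fact that every element of the unit ball is weakly very close to an entire
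function with a controlled Taylor seminorm. For part~(B), we show that an approximate solution
of \eqref{relat} can be built from elements that are negligible in the sense of~(S2).

\subsection*{Proof of part~(A) of Theorem~\ref{main}}

In this section, $A$ is the algebra of an arbitrary stable system.

\begin{proposition}\label{natural}
The algebra $A$ contains $\cO$, the polynomials are dense in $A$, and every character of $A$ is the
evaluation at a point of $K$.
\end{proposition}

\begin{proof}
The first inclusion in (S1) shows that $\cO_k\subset A$ and
\begin{equation}\label{domin}
\|a\|\le\beta_k^{-1}\|a\|_{r_k}\qquad(a\in\cO_k).
\end{equation}
The linear span of $W_\infty$ is dense in $A$ and lies in $\cO$. By \eqref{domin}, every element of
$\cO$ is the limit in $A$ of its Taylor polynomials. Hence the polynomials are dense.

Let $\chi$ be a character of $A$, and let $a\in\cO$. For all large $k$ and all $m$, we have
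$$
|\chi(a)|^m\le\|a^m\|\le\beta_k^{-1}\|a\|_{r_k}^m .
$$
Thus $|\chi(a)|\le\|a\|_{r_k}$, and \eqref{rto0} gives $|\chi(a)|\le|a|_K$. By the
Stone--Weierstrass theorem, the restriction of $\chi$ to $\cO$ extends to a character of $C(K)$. So
$\chi$ agrees with a point evaluation on $\cO$, and hence on $A$.
\end{proof}

The next assertion is our substitute for the continuity of the Taylor seminorms.

\begin{proposition}\label{stab}
Let $f\in A$ and $\|f\|<1$. Then for every $k$ there is an $a\in\cO_k$ such that
$$
\|a\|_{r_k}\le1\qquad\text{and}\qquad|f-a|^*\le2\beta_{k+1}.
$$
\end{proposition}

\begin{proof}
Take a representation \eqref{Adef} with $\sum_m|c_m|\le1$ and a partial sum $f_0$ of it with
$|f-f_0|_K\le\beta_{k+1}$. Let $a$ be the sum of those terms of $f_0$ for which $w_m\in W_k$. Then
$\|a\|_{r_k}\le1$ by (S1). Each of the remaining $w_m$ lies in $W_{j+1}\setminus W_j$ for some
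$j\ge k$, and so $|w_m|^*\le\beta_{j+1}\le\beta_{k+1}$ by (S2). Hence $|f_0-a|^*\le\beta_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}. Part~(A)]
The first two claims are contained in Proposition~\ref{natural}. Suppose that $f\in A$ vanishes on
a nonempty open set. Then $f$ vanishes on some $U_p$, and we may assume that $\|f\|<1$. For $k\ge p$,
take $a$ as in Proposition~\ref{stab}. Since
$$
|a|^*_{U_p}=|f-a|^*_{U_p}\le2\beta_{k+1},
$$
condition (S3) gives $|a|_K\le1/k$. Therefore $|f|^*\le1/k+2\beta_{k+1}$. Letting $k\to\infty$, we
obtain $|f|^*=0$, and so $f=0$.

Finally, if $f,g\in A$, $fg=0$ and $g\ne0$, then $f$ vanishes on the nonempty open set
$\{g\ne0\}$. Hence $f=0$.
\end{proof}

\subsection*{Proof of part~(B) of Theorem~\ref{main}}

The system is constructed by induction. The following proposition is the inductive step.

\begin{proposition}\label{step}
Let $W\subset\cO_k$ be a balanced semigroup such that $\|w\|_r\le1$ for all $w\in W$, where $r>0$.
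Let $y=e^{ix_l}$ with $l\le k'$, and let $\beta,\varepsilon\in(0,1]$. Then there are an
$r'\in(0,r/2]$ and a balanced semigroup $W'\supset W$ with the following properties.

\emph{(A)}~$\{a\in\cO_{k+1}:\|a\|_{r'}\le\beta\}\subset W'\subset\{a\in\cO_{k+1}:\|a\|_{r'}\le1\}$.

\emph{(B)}~If $w\in W'\setminus W$, then $|w|^*\le\beta$.

\emph{(C)}~Let $B$ be a Banach algebra that contains $\cO_{k+1}$ as a unital subalgebra and in
which $\|w\|\le1$ for all $w\in W'$. Then there is a $\Delta\in B\ptn B$ such that
$$
\pi(\Delta)=1,\qquad\|\Delta\|\le1+\varepsilon,\qquad\|y\Delta-\Delta y\|\le\varepsilon .
$$
\end{proposition}

We precede the proof with three lemmas. The first will also provide condition~(S3).

\begin{lemma}\label{montel}
Let $k\in\mathbb{N}$ and $r>0$. The set $E=\{a\in\cO_k:\|a\|_r\le1\}$ is relatively compact in
$C(K)$. For every nonempty open $U\subset K$ and every $\varepsilon>0$, there is a $\beta>0$ such
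that the conditions $a\in E$ and $|a|^*_U\le\beta$ imply $|a|_K\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\mathbb{C}^{k'}$ be the union of the open polydiscs of radius $r$ centered at the
points of $\pr_k(K)$. It is connected because $K$ is. The Taylor formula shows that $|a|\le1$ on
$\Omega$ for $a\in E$. So the first claim follows from Montel's theorem.

If the second claim fails, then there are $a_m\in E$ with $|a_m|^*_U\to0$ and
$|a_m|_K>\varepsilon$. We may assume that $(a_m)$ converges locally uniformly on $\Omega$ to a
holomorphic function $F$. Then $|F\circ\pr_k|^*_U=0$, so $F$ vanishes on $\pr_k(U)$. By thickness,
this set has an interior point in $\mathbb{R}^{k'}$. Hence $F=0$ on $\Omega$, which contradicts
$|a_m|_K>\varepsilon$.
\end{proof}

\begin{lemma}\label{oscil}
Let $\psi$ be a continuous function on $\mathbb{R}$ with period $1$ and mean value~$c$, and let $E$
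be a relatively compact subset of $C(K)$. Then
$$
\sup_{v\in E}\ \bigl|\,v\cdot(\psi(Nx_1)-c)\,\bigr|^*\to0\qquad(N\to\infty).
$$
\end{lemma}

\begin{proof}
The expression under the supremum is a Lipschitz function of $v$, with a constant independent of
$N$. So it is enough to consider a single $v$. For each $p$, the image of the measure $v\,\nu_p$
under $x_1$ is absolutely continuous. Hence
$$
\int v\cdot(\psi(Nx_1)-c)\,d\nu_p\to0 .
$$
This is the Riemann--Lebesgue lemma if $\psi$ is a trigonometric polynomial, and the general case
follows by uniform approximation. These integrals are bounded uniformly in $p$ and $N$, so we may
sum over $p$ with the weights $2^{-p}$.
\end{proof}

The last lemma gives unimodular functions that satisfy a linear relation almost exactly, although
their nontrivial monomials have small mean values. It is essential that $n$ does not depend on $F$.

\begin{lemma}\label{curve}
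Let $0<\tau\le\rho\le1/2$. There is an $n\in\mathbb{N}$ with the following property. For every
finite set $F\subset\mathbb{Z}^n\setminus\{0\}$, there is a map
$\theta=(\theta_1,\dots,\theta_n)\colon\mathbb{R}\to\mathbb{R}^n$, whose components are trigonometric
polynomials of period~$1$, such that
\begin{equation}\label{mean}
\Bigl|\frac1n\sum_{j=1}^ne^{i\theta_j(t)}-\rho\Bigr|<\tau\qquad(t\in\mathbb{R})
\end{equation}
and
\begin{equation}\label{small}
\Bigl|\int_0^1e^{i\langle\alpha,\theta(t)\rangle}\,dt\Bigr|<2\rho\qquad(\alpha\in F).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\tau/6$, and take any $n\ge\eta^{-3}$. On $[0,2\pi]^n$, consider the probability measure
$$
d\mu(\xi)=\prod_{j=1}^n(1+2\rho\cos\xi_j)\,\frac{d\xi_j}{2\pi}\,.
$$
The mean value of $e^{im\xi_j}$ equals $1$ for $m=0$, equals $\rho$ for $m=\pm1$, and vanishes for
other integers $m$. By independence,
\begin{equation}\label{riesz}
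\Bigl|\int e^{i\langle\alpha,\xi\rangle}\,d\mu(\xi)\Bigr|\le\rho\qquad
(\alpha\in\mathbb{Z}^n\setminus\{0\}).
\end{equation}
Put $S_0=0$ and $S_m(\xi)=\sum_{j\le m}(e^{i\xi_j}-\rho)$, and let
$$
G=\{\xi\in[0,2\pi]^n:\ |S_m(\xi)|\le\eta n\ \text{ for all }m\le n\}.
$$
The terms of $S_m$ are independent, have mean zero, and have variance at most~$1$. Kolmogorov's
maximal inequality gives $1-\mu(G)\le n/(\eta n)^2\le\eta$.

Any two points $\xi,\xi'\in G$ can be joined by a path in $\mathbb{R}^n$ on which
$|S_n|\le5\eta n$. To see this, change the coordinates from $\xi_j$ to $\xi'_j$ one at a time, in
increasing order of $j$. While the $j$th coordinate has an intermediate value $t$, the sum $S_n$
equals
$$
S_{j-1}(\xi')+(e^{it}-\rho)+S_n(\xi)-S_j(\xi),
$$
and its modulus is at most $3\eta n+2\le5\eta n$.

Now let $F$ be given. Replacing $\mu$ by its normalized restriction to $G$ changes the integrals in
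\eqref{riesz} by at most $2\eta$. Since $G$ is compact, this restriction is a weak$^*$ limit of
averages of point masses on $G$. Hence there are $\xi^1,\dots,\xi^M\in G$ such that
$$
\Bigl|\frac1M\sum_{m=1}^Me^{i\langle\alpha,\xi^m\rangle}\Bigr|\le\rho+3\eta\qquad(\alpha\in F).
$$
Let $\theta\colon\mathbb{R}\to\mathbb{R}^n$ be a continuous map of period $1$ that behaves as follows
during one period. It rests at each $\xi^m$ for the time $(1-\eta)/M$. In the remaining time $\eta$,
it moves from each of these points to the next one, and from $\xi^M$ back to $\xi^1$, along the paths
described above. The left-hand side of \eqref{mean} is then at most $5\eta<\tau$, and that of
\eqref{small} is at most $\rho+4\eta<2\rho$. Both strict inequalities persist when the components of
$\theta$ are replaced by sufficiently close real trigonometric polynomials.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
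Put $\rho=\beta/4$ and $\tau=\rho\beta\varepsilon/8$, and let $n$ be given by Lemma~\ref{curve}.
Choose, in this order, an integer $L$, a number $q>1$, and an integer $D\ge1$ such that
\begin{equation}\label{param}
L\ge\frac8{\rho\varepsilon}\,,\qquad q^{2nL}\le1+\varepsilon,\qquad q^{-D}\le\beta .
\end{equation}
Write $|\alpha|=\sum_j|\alpha_j|$, and apply Lemma~\ref{curve} to
$F=\{\alpha\in\mathbb{Z}^n:0<|\alpha|\le D\}$. For $N\in\mathbb{N}$, consider the functions
$$
g_j=y\,e^{i\theta_j(Nx_1)}\qquad(j=1,\dots,n).
$$
They are invertible in $\cO_k$ and have modulus $1$ on $K$. For $\alpha\in\mathbb{Z}^n$, put
$$
g^\alpha=g_1^{\alpha_1}\cdots g_n^{\alpha_n}
=y^{\alpha_1+\dots+\alpha_n}\,e^{i\langle\alpha,\theta(Nx_1)\rangle}.
$$
By Lemma~\ref{montel}, the set $y^{\alpha_1+\dots+\alpha_n}W$ is relatively compact in $C(K)$; it
lies in the unit ball of $C(K)$. Since $F$ is finite, Lemma~\ref{oscil} and \eqref{small} allow us to
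fix $N$ so large that
\begin{equation}\label{negl}
|v\,g^\alpha|^*\le\frac\beta2+2\rho=\beta\qquad(v\in W,\ \alpha\in F).
\end{equation}
Next, put
\begin{equation}\label{bdef}
b=y-\frac1{\rho n}\sum_{j=1}^ng_j .
\end{equation}
By \eqref{mean}, we have $|b|_K<\tau/\rho=\beta\varepsilon/8$. Using \eqref{rto0}, choose
$r'\in(0,r/2]$ such that
\begin{equation}\label{rprime}
\|b\|_{r'}\le\frac{\beta\varepsilon}8\qquad\text{and}\qquad
\|g_j^{\pm1}\|_{r'}\le q\quad(j=1,\dots,n).
\end{equation}
Let $W'$ be the semigroup generated by $W$, the elements $q^{-1}g_j^{\pm1}$, and the set
$$
Z=\{a\in\cO_{k+1}:\|a\|_{r'}\le\beta\}.
$$
It is balanced because it contains $W$.

We check (A). The first inclusion holds by definition. The second holds because $\|\cdot\|_{r'}$ is
submultiplicative and does not exceed $1$ on the generators.

We check (B). Every $w\in W'$ has the form $w=v\,z\,q^{-m}g^\alpha$, where $v\in W$, $m\ge|\alpha|$,
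and $z$ is a possibly empty product of elements of $Z$. If this product is nonempty, or if
$|\alpha|>D$, then $|w|^*\le|w|_K\le\beta$. Otherwise, either $\alpha\in F$ and $|w|^*\le\beta$
by \eqref{negl}, or $\alpha=0$ and $w=q^{-m}v\in W$.

We check (C). In $B$ we have $\|g_j^{\pm1}\|\le q$. We also have $\|b\|\le\varepsilon/8$, since
$8b/\varepsilon\in Z$ by \eqref{rprime}. Put
$$
\Delta=\frac1{L^n}\sum_{\alpha\in\{0,\dots,L-1\}^n}g^\alpha\otimes g^{-\alpha}.
$$
Then $\pi(\Delta)=1$ and $\|\Delta\|\le q^{2nL}\le1+\varepsilon\le2$. Fix $j$, let $\mathbf{e}_j$ be
the $j$th basis vector of $\mathbb{Z}^n$, and put $T_\alpha=g^\alpha\otimes g^{\mathbf{e}_j-\alpha}$.
We have
$$
g_j\Delta-\Delta g_j=\frac1{L^n}\sum_{\alpha\in\{0,\dots,L-1\}^n}
(T_{\alpha+\mathbf{e}_j}-T_\alpha).
$$
After cancellation, $2L^{n-1}$ terms remain, each of norm at most $q^{2nL}\le2$. Hence
$\|g_j\Delta-\Delta g_j\|\le4/L$. Now \eqref{bdef} and \eqref{param} give
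$$
\|y\Delta-\Delta y\|\le\frac4{\rho L}+2\,\|b\|\,\|\Delta\|
\le\frac\varepsilon2+\frac\varepsilon2=\varepsilon.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}. Part~(B)]
Put $y_l=e^{ix_l}$. Choose a sequence of indices $l(k)\le k'$ in which the index of every coordinate
occurs infinitely often. Start with
$$
r_1=\beta_1=1,\qquad W_1=\{a\in\cO_1:\|a\|_1\le1\}.
$$
Suppose that $W_k$, $r_k$ and $\beta_k$ satisfy (S1). Applying Lemma~\ref{montel} to
$U_1,\dots,U_k$, choose $\beta_{k+1}\in(0,\beta_k/2]$ for which (S3) holds. Then apply
Proposition~\ref{step} with
$$
W=W_k,\quad r=r_k,\quad y=y_{l(k)},\quad\beta=\beta_{k+1},\quad\varepsilon=1/k,
$$
and put $W_{k+1}=W'$ and $r_{k+1}=r'$. By parts (A) and (B) of that proposition, we obtain a stable
system. Let $A$ be its algebra. By part~(C), there are $\Delta_k\in A\ptn A$ such that
$$
\pi(\Delta_k)=1,\qquad\|\Delta_k\|\le1+\frac1k,\qquad
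\|y_{l(k)}\Delta_k-\Delta_ky_{l(k)}\|\le\frac1k .
$$

Note that $A\ptn A$ is a commutative Banach algebra, $\pi$ is a homomorphism, and
$a\Delta-\Delta a=(a\otimes1-1\otimes a)\Delta$. Given $m\in\mathbb{N}$, choose for each
$l\le\min\{m,d\}$ an index $k_l\ge m^2$ with $l(k_l)=l$, and let $\Gamma_m$ be the product of the
elements $\Delta_{k_l}$. Then $\pi(\Gamma_m)=1$ and
$$
1\le\|\Gamma_m\|\le(1+m^{-2})^m,\qquad
\|y_l\Gamma_m-\Gamma_my_l\|\le\frac3{m^2}\quad(l\le\min\{m,d\}).
$$
In particular, $\|\Gamma_m\|\to1$.

Since $(\Gamma_m)$ is bounded, the set $A_0$ of all $a\in A$ with $a\Gamma_m-\Gamma_ma\to0$ is a
closed unital subalgebra. It contains every $y_l$. By Proposition~\ref{natural}, the spectral radius
of $y_l-1$ in $A$ equals $|y_l-1|_K$, which is less than $1$ because $|x_l|_K\le1$. So the
logarithmic series in $y_l-1$ converges in $A$. Its sum is $ix_l$, as one sees by evaluating at the
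points of $K$. Thus $A_0$ contains all polynomials, and hence $A_0=A$. We conclude that $(\Gamma_m)$
is an approximate diagonal.
\end{proof}

\subsection*{Character spaces of amenable integral domains}

Thickness is a property of the embedding of $K$ and not of its topology. This leads to the following
description.

\begin{theorem}\label{cont}
A nonempty compact metrizable space $K$ is homeomorphic to the character space of a commutative
amenable Banach algebra without zero divisors if and only if $K$ is connected. In this case, the
algebra can be chosen separable and semisimple.
\end{theorem}

The proof reduces to a topological statement.

\begin{lemma}\label{thick}
Every continuum is homeomorphic to a thick subset of $[-1,1]^\infty$.
\end{lemma}

\begin{proof}
Let $K$ be a continuum. Let $V_1,V_2,\dots$ be a base of nonempty open sets in which each set is
listed infinitely often. Take a countable dense subset of the closed ball of radius $1/2$ in
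$C(K,\mathbb{R})$, and arrange it in a sequence $(z_m)$ in which each function occurs infinitely
often. We construct pairwise disjoint Cantor sets $C_m\subset V_m$ and continuous maps
$X_m\colon K\to\mathbb{R}^m$ by induction.

Suppose that the first $m-1$ steps are done. Put $Y=(X_{m-1},z_m)\colon K\to\mathbb{R}^m$ (for
$m=1$, put $Y=z_1$) and $\eta=2^{-m-2}$. The compact set $C=C_1\cup\dots\cup C_{m-1}$ is totally
disconnected. It has empty interior, since otherwise it would contain a nonempty proper subset of
$K$ that is both open and closed in $K$. As $K$ has no isolated points, the nonempty open set
$V_m\setminus C$ contains Cantor sets of arbitrarily small diameter. Choose one of them, $C_m$, such
that $Y(C_m)$ lies in a cube $Q=c+[-\eta,\eta]^m$, and choose a continuous surjection
$\varphi\colon C_m\to Q$. By the Tietze theorem, there is a continuous map
$H\colon K\to[-2\eta,2\eta]^m$ that vanishes on $C$ and equals $\varphi-Y$ on $C_m$. Put $X_m=Y+H$.
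Then $X_m(C_m)=Q$.

As $m\to\infty$, the $l$th component of $X_m$ converges uniformly to a continuous function $x_l$, and
$$
|x_l-z_l|_K\le\sum_{m\ge l}2^{-m-1}=2^{-l}.
$$
Hence $|x_l|_K\le1$, and the functions $x_l$ separate the points of $K$. So they embed $K$ in
$[-1,1]^\infty$. The steps after the $m$th do not change the first $m$ components on $C_m$.
Therefore $(x_1,\dots,x_k)(C_m)$ is a nondegenerate cube in $\mathbb{R}^k$ whenever $m\ge k$. Every
nonempty open subset of $K$ contains $C_m$ for arbitrarily large $m$, and so the image of $K$ is
thick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
If the character space of a commutative Banach algebra is disconnected, then the Shilov idempotent
theorem (see \cite{Da00}) gives an idempotent $e\ne0,1$, and $e(1-e)=0$. Conversely, let $K$ be
connected. If $K$ is a single point, take the algebra $\mathbb{C}$. Otherwise, apply
Lemma~\ref{thick} and then Theorem~\ref{main}. The resulting algebra is separable because the
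polynomials are dense in it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar21}
O.\,Yu.~Aristov, \emph{The relation ``commutator equals function'' in Banach algebras},
Math. Notes \textbf{109} (2021), 323--334.

\bibitem{Be26}
S.~Bernstein, \emph{Le\c{c}ons sur les propri\'et\'es extr\'emales et la meilleure approximation des
fonctions analytiques d'une variable r\'eelle}, Gauthier-Villars, Paris, 1926.

\bibitem{Da00}
H.\,G.~Dales, \emph{Banach algebras and automatic continuity}, Clarendon Press, Oxford, 2000.

\bibitem{DD73}
H.\,G.~Dales and A.\,M.~Davie, \emph{Quasianalytic Banach function algebras},
J. Funct. Anal. \textbf{13} (1973), 28--50.

\bibitem{Jo72}
B.\,E.~Johnson, \emph{Approximate diagonals and cohomology of certain annihilator Banach algebras},
Amer. J. Math. \textbf{94} (1972), 685--698.

\bibitem{LO11}
N.~Lev and A.~Olevskii, \emph{Wiener's ``closure of translates'' problem and Piatetski-Shapiro's
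phenomenon}, Ann. of Math. (2) \textbf{174} (2011), 519--541.

\bibitem{LRRW}
R.\,J.~Loy, C.\,J.~Read, V.~Runde and G.\,A.~Willis, \emph{Amenable and weakly amenable Banach
algebras with compact multiplication}, J. Funct. Anal. \textbf{171} (2000), 78--114.

\bibitem{MP16}
L.\,W.~Marcoux and A.\,I.~Popov, \emph{Abelian, amenable operator algebras are similar to
$C^*$-algebras}, Duke Math. J. \textbf{165} (2016), 2391--2406.

\bibitem{Pi08}
A.\,Yu.~Pirkovskii, \emph{Arens--Michael envelopes, homological epimorphisms, and relatively
quasi-free algebras}, Trans. Moscow Math. Soc. (2008), 27--104.

\bibitem{Re00}
C.\,J.~Read, \emph{Commutative, radical amenable Banach algebras},
Studia Math. \textbf{140} (2000), 199--212.

\bibitem{Sh77}
M.\,V.~Sheinberg, \emph{A characterization of the algebra $C(\Omega)$ in terms of cohomology groups},
Uspekhi Mat. Nauk \textbf{32} (1977), no.~5, 203--204.

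\end{thebibliography}

\end{document}
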